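\documentclass[letterpaper,reqno,12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\m}{\mathfrak{m}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
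\newtheorem{conv}[thm]{Convention}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\title[Higher volumes of singularities]{Higher volumes of singularities and degrees of finite morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach invariants $\Vol_1,\dots,\Vol_{n-1}$ to a normal singularity of dimension $n$. They are finite for isolated singularities, and $\Vol_k(Y)\geq\deg(f)\Vol_k(X)$ for every finite morphism $f\colon Y\to X$. For isolated $\Q$-Gorenstein singularities, $\Vol_1$ is the volume of Boucksom, de Fernex and Favre, while the higher volumes can be positive even at terminal points. As a consequence, we bound the degrees of finite morphisms onto every isolated complete intersection singularity of dimension at least three, apart from two quadratic cases. We also prove that all the volumes vanish at every point of a normal projective variety with an int-amplified endomorphism.
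\end{abstract}

\maketitle

\section{Introduction}

Let $f\colon (Y,y)\to(X,x)$ be a finite morphism of normal isolated complex singularities of dimension $n$. Wahl \cite{Wa} for $n=2$, and Boucksom, de Fernex and Favre \cite{BdFF} in general, constructed a finite invariant, the volume, such that
\[
\Vol(Y,y)\geq\deg(f)\cdot\Vol(X,x).
\]
Variants were studied in \cite{Fulg,Zh,Yo18}. This inequality bounds $\deg(f)$ whenever $\Vol(X,x)>0$. Yoshikawa \cite{Yo18} used his variant to show that varieties with a polarized endomorphism have valuative log canonical singularities, extending a theorem of Broustet and H\"oring \cite{BH}. He has since proved that such varieties are of Calabi--Yau type if they are $\Q$-Gorenstein \cite{Yo26}.

All these volumes are built from the canonical divisor and vanish on log canonical singularities. Hence they do not answer the following question.

\begin{ques}
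Let $(X,x)$ be a log canonical singularity and let $(Y,y)$ be a normal isolated singularity. When are the degrees of finite morphisms $(Y,y)\to(X,x)$ bounded? Is there a volume which gives such a bound?
\end{ques}

In this paper we construct such volumes from the higher Chern classes of the cotangent sheaf. Let $V\subset\m_x$ be a finite dimensional space of functions whose only common zero is $x$. It has polar multiplicities $m_0(V),\dots,m_{n-1}(V)$, where $m_0(V)$ is the multiplicity of the ideal generated by $V$. For $1\leq k\leq n-1$ we define
\[
\Vol_k(X,x):=\sup_V\frac{\max\{m_k(V)-\binom nk m_0(V),\,0\}^n}{m_0(V)^{n-1}}.
\]
Our main theorem is the following. Its essential part is the finiteness statement (1).

\begin{thm}[Theorem \ref{thm:main} and Proposition \ref{prop:vol1}]\label{intro:main}
Let $(X,x)$ and $(Y,y)$ be normal germs of dimension $n\geq2$, and let $1\leq k\leq n-1$.
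\begin{enumerate}
\item If $(X,x)$ is an isolated singularity, then $\Vol_k(X,x)<\infty$. If it is smooth, then $\Vol_k(X,x)=0$.
\item If $f\colon(Y,y)\to(X,x)$ is finite, then $\Vol_k(Y,y)\geq\deg(f)\Vol_k(X,x)$.
\item If $(X,x)$ is isolated and $\Q$-Gorenstein, then $\Vol_1(X,x)=\Vol(X,x)$.
\end{enumerate}
\end{thm}

The last volume is positive on a large class of singularities, whatever their discrepancies are.

\begin{thm}[Theorem \ref{thm:icis}]\label{intro:icis}
Let $(X,x)$ be a non-smooth isolated complete intersection singularity of dimension $n\geq3$. Suppose that it is neither a hypersurface of multiplicity $2$ nor a germ of embedding codimension $2$ and multiplicity $4$. Then $\Vol_{n-1}(X,x)>0$. In particular, for every normal isolated singularity $(Y,y)$, the finite morphisms $(Y,y)\to(X,x)$ have bounded degree.
\end{thm}

Many double points are covered as well, including all Gorenstein terminal threefold singularities except those of type $cA_{\leq5}$ and $cD_4$ (Example \ref{eg:cdv}). The bound also has a global form: a single point with positive volume on a projective variety $X$ bounds the degrees of all finite morphisms onto $X$ from a given variety with isolated singularities (Corollary \ref{cor:global}).

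Next we consider endomorphisms. Here nothing is assumed on the singularities. We write $m_k(X,x)$ for the polar multiplicities of L\^e and Teissier \cite{LT}.

\begin{thm}[Corollary \ref{cor:int}]\label{intro:int}
Let $X$ be a normal complex projective variety of dimension $n\geq2$ admitting an int-amplified endomorphism, for instance a non-invertible polarized one. Then $\Vol_k(X,x)=0$ for all $x\in X$ and $1\leq k\leq n-1$. In particular,
\[
m_k(X,x)\leq\binom nk\mult_xX.
\]
\end{thm}

These inequalities are sharp for every $k$ (Example \ref{eg:abelian}). At an isolated $\Q$-Gorenstein point, the vanishing of $\Vol_1$ is the log canonicity proved in \cite{BH}. The vanishing for $k\geq2$ gives restrictions that log canonicity does not imply.

The closest earlier result on degrees is the Hurwitz type inequality of Amerik, Rovinsky and Van de Ven \cite{ARV} for projective manifolds, which Beauville \cite{Be} applied to hypersurfaces. In local terms, it concerns homogeneous maps between cones. It relies on the fact that differentiation lowers the degree of a homogeneous polynomial by one, and we have no such grading. Instead we prove an inequality for the polar multiplicities of an arbitrary system of functions (Theorem \ref{thm:polar}). The proof combines a logarithmic form of Teissier's idealistic Bertini theorem \cite{Te77} with a comparison of Euler numbers. Cohomological obstructions to endomorphisms, of a different kind from ours, are given in \cite{KT,DB}. Defining a volume as an extremum of normalized intersection numbers is an idea familiar from \cite{LX}.

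We do not answer Question 1.1 completely. Some exception is needed in Theorem \ref{intro:icis}, because the three-dimensional ordinary double point is toric and has endomorphisms of unbounded degree. We do not determine exactly which singularities in the two quadratic cases behave in this way.

\section{Intersection numbers over a point}

In this section, we fix notation and define the polar multiplicities of a system of functions.

\subsection{Nef Cartier $b$-divisors and multiplicities}

\begin{conv}
A \emph{germ} $(X,x)$ is a normal complex analytic germ of dimension $n\geq2$, with maximal ideal $\m$. We shrink its representative $X$ freely. Finite morphisms of germs are between germs of the same dimension. A \emph{model} is a projective bimeromorphic morphism $\pi\colon W\to X$ with $W$ smooth. A choice is \emph{general} if it is made outside a set of measure zero.
\end{conv}

Let $\fa$ be an $\m$-primary ideal and take a model with $\fa\sO_W=\sO_W(-F)$. Put $L=-F$; we use the same letter for the line bundle. It is globally generated, and it determines the nef Cartier $b$-divisor $Z(\fa)$ of \cite{BdFF}.

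A divisor supported on $\pi^{-1}(x)$ has projective components, so it can be intersected with Chern classes of bundles on $W$. These intersection numbers satisfy the projection formula. In particular they do not change when we pass to a higher model. We use the following standard facts.

\begin{itemize}
\item[(M1)] Let $P\subset X$ be reduced of pure dimension $d\geq1$, with $\pi$ an isomorphism over a dense subset of $P$, and let $\widetilde P$ be its strict transform. Then the multiplicity of $\fa$ on $P$ is $e(\fa;P)=F\cdot L^{d-1}\cdot\widetilde P$ \cite{Ra}. In particular $e(\fa)=F\cdot L^{n-1}$.
\item[(M2)] If $\fc$ is another $\m$-primary ideal and $\fc\sO_W=\sO_W(-C)$, then
\[
F\cdot L^{n-1-j}\cdot(-C)^j\leq e(\fa)^{(n-j)/n}e(\fc)^{j/n}\qquad(1\leq j\leq n-1).
\]
This is the Minkowski inequality for mixed multiplicities \cite{RS}. It holds trivially for the unit ideal $\fc$, with $e(\fc)=0$.
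\item[(M3)] On a projective variety, products of Schur polynomials in the Chern classes of globally generated bundles have non-negative degree \cite[Example 12.1.7]{Fu}.
\end{itemize}

\subsection{Polar multiplicities}

A \emph{system} on $(X,x)$ is a finite dimensional subspace $V\subset\m$ generating an $\m$-primary ideal $\fa$. Let $X_V$ be the set of smooth points of $X$ at which the differentials $dg$, $g\in V$, span the cotangent space. The map $X\to V^\vee$ is finite, so $X_V$ is the complement of a proper analytic subset.

Over $X_V$, the surjection $V\otimes\sO_X\to\Omega_X$ defines a map to a Grassmannian. On a sufficiently high model $W$ this map is a morphism, and gives a quotient bundle
\[
V\otimes\sO_W\longrightarrow\sQ_V
\]
of rank $n$. Equivalently, $\sQ_V$ is the subsheaf of $\Omega_W$ generated by the $dg$. We always assume also that $\fa\sO_W=\sO_W(-F)$.

\begin{defn}
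For $0\leq k\leq n-1$ we set
\[
m_k(V):=F\cdot L^{n-1-k}\cdot c_k(\sQ_V),\qquad
\delta_k(V):=m_k(V)-\binom nk m_0(V).
\]
\end{defn}

By (M1), $m_0(V)=e(\fa)\geq1$. The other numbers have the following meaning.

\begin{lem}\label{lem:polar}
Let $1\leq k\leq n-1$ and $r=n-k+1$. Let $g_1,\dots,g_r\in V$ be general, and let $P$ be the closure of the locus in $X_V$ where $dg_1,\dots,dg_r$ are linearly dependent. Then $P$ is empty or of pure dimension $r-1$, the morphism $\pi$ is an isomorphism over a dense open subset of $P$, and $m_k(V)=e(\fa;P)$.
\end{lem}

\begin{proof}
Let $T\subset W$ be the union of the exceptional locus of $\pi$ and $\pi^{-1}(X\setminus X_V)$. Since $V$ generates $\sQ_V$, generic transversality applies to the degeneracy locus $\widetilde P$ of $r$ general sections. Thus $\widetilde P$ is generically reduced of pure codimension $k$, has no component in $T$, and represents $c_k(\sQ_V)$. It is therefore the strict transform of $P$, and (M1) applies.
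\end{proof}

Suppose that $V$ is spanned by the coordinates of an embedding of $X$. Then $\sQ_V$ is the \emph{Nash cotangent bundle}
\[
\sN:=\pi^*\Omega_X/\text{torsion},
\]
and $m_k(X,x):=m_k(V)$ is the $k$-th polar multiplicity of \cite{LT}. The bundle $\sN$ is globally generated and is a subsheaf of $\Omega_W$. Every function $g$ on $X$ gives a section $dg$ of $\sN$.

\begin{lem}\label{lem:pullback}
Let $f\colon(Y,y)\to(X,x)$ be finite and let $V$ be a system on $(X,x)$. Then $f^*V$ is a system on $(Y,y)$, and $m_k(f^*V)=\deg(f)\,m_k(V)$ for $0\leq k\leq n-1$.
\end{lem}

\begin{proof}
The first assertion follows from the finiteness of $f$. Choose a model $W'$ of $Y$ such that $f$ lifts to $f'\colon W'\to W$. The ideal generated by $f^*V$ on $W'$ is $\sO_{W'}(-f'^*F)$. The quotients $\sQ_{f^*V}$ and $f'^*\sQ_V$ of $V\otimes\sO_{W'}$ agree on a dense open set, because $f$ is generically \'etale. Hence they are equal, and the projection formula gives the result.
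\end{proof}

\section{An inequality for polar multiplicities}

In this section, we bound the polar multiplicities of any system in terms of its ideal and the Nash cotangent bundle. The singularity need not be isolated.

\subsection{Euler numbers of sections}

Let $M$ be a complex manifold of dimension $N$ and let $\sE$ be a bundle of rank $N$. A holomorphic section $\sigma$ with compact zero set has an \emph{Euler number} $\varepsilon(\sigma)$, the degree of its localized top Chern class. It is the number of zeros of a small transverse holomorphic perturbation of $\sigma$ in a fixed relatively compact neighbourhood of the zero set. We write $I_\sigma$ for the ideal sheaf generated by the components of $\sigma$.

\begin{lem}\label{lem:euler}
Let $F$ be an effective divisor on $M$ whose support is projective. Suppose that $\sE$ and $\sO_M(-F)$ are globally generated and that $I_\sigma\supset\sO_M(-F)$. Then
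\[
\varepsilon(\sigma)\leq\int_M c(\sE)\,\frac{F}{1+F}.
\]
\end{lem}

\begin{proof}
Neither side changes under a projective modification with centre in $\Supp F$. So we may assume that $I_\sigma=\sO_M(-D)$ for a divisor $D$, and then $0\leq D\leq F$. The section $\sigma$ gives an exact sequence of bundles
\[
0\to\sO_M(D)\to\sE\to\sG\to0,
\]
in which $\sG$ is globally generated. By the Whitney formula, $c(\sE)=(1+D)c(\sG)$ and $\varepsilon(\sigma)=D\cdot c_{N-1}(\sG)$. The identity
\[
\frac{(1+D)F}{1+F}=D+\frac{F-D}{1+F}
\]
now gives
\[
\int_M c(\sE)\frac F{1+F}-\varepsilon(\sigma)=\sum_{i=0}^{N-1}(F-D)\cdot(-F)^i\cdot c_{N-1-i}(\sG).
\]
Since $F-D$ is effective, every term on the right is non-negative by (M3).
\end{proof}

\subsection{The inequality}

\begin{thm}\label{thm:polar}
Let $V$ be a system on a germ $(X,x)$ and let $1\leq k\leq n-1$. Then
\[
\delta_k(V)\leq\sum_{j=1}^k\binom{n-j}{k-j}\,F\cdot L^{n-1-j}\cdot c_j(\sN).
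\]
\end{thm}

\begin{proof}
Choose a model $W$ on which $F$, $\sQ_V$ and $\sN$ are defined and $E:=\Supp F$ has simple normal crossings. Put $r=n-k+1\geq2$ and take general $g_1,\dots,g_r\in V$. On $M:=W\times\PP^{r-1}$, with homogeneous coordinates $\lambda_i$ on the second factor, consider
\[
\sE:=\bigl(\sN\boxtimes\sO(1)\bigr)\oplus\sO_M^{\oplus(r-1)},\qquad
\sigma:=\Bigl(\sum_{i=1}^r\lambda_i\,dg_i,\ g_1,\dots,g_{r-1}\Bigr).
\]
The bundle $\sE$ is globally generated, of rank $n+r-1=\dim M$. We write $F$ also for its pullback to $M$.

\smallskip
{\bf Step 1.} We show that $I_\sigma\supset\sO_M(-F)$ after shrinking $X$.

A stratum of $E$ is a component of an intersection of components of $E$. It is smooth and projective. The space $V$ generates $L$, so Bertini's theorem gives the following.
\begin{itemize}
\item[$(*)$] Let $S$ be a stratum and let $s\in\{r-1,r\}$. The sections of $L|_S$ defined by $g_1,\dots,g_s$ have linearly independent differentials at each of their common zeros.
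\end{itemize}

Fix $(p,\lambda)\in E\times\PP^{r-1}$ and work in an affine chart of $\PP^{r-1}$. Let $t$ be a local equation of $F$ at $p$, and write $g_i=tu_i$. We must show that $t\in I_\sigma$ at $(p,\lambda)$. This is clear if $u_i(p)\neq0$ for some $i\leq r-1$. So assume that
\[
u_1(p)=\dots=u_{r-1}(p)=0.
\]
Put $u=\sum_i\lambda_iu_i$. The image of $\sum\lambda_i\,dg_i$ under $\sN\to\Omega_W(\log E)$ is $t\omega$, where
\[
\omega=\sum_i\lambda_i\,du_i+u\,\frac{dt}t.
\]
The coefficients of $t\omega$ in a frame of $\Omega_W(\log E)$ belong to $I_\sigma$. It therefore suffices to show that the logarithmic form $\omega$ does not vanish at $(p,\lambda)$.

Suppose that it vanishes. Its residue along a component of $E$ through $p$ is a positive multiple of $u$, so $\sum\lambda_iu_i(p)=0$. Then $\sum\lambda_i\,du_i$ also vanishes in the fibre of $\Omega_W(\log E)$ at $p$. This means that $\sum\lambda_i\,d(u_i|_S)=0$ at $p$, where $S$ is the smallest stratum containing $p$. If $\lambda_r\neq0$, then $u_r(p)=0$, and we contradict $(*)$ with $s=r$. If $\lambda_r=0$, we contradict $(*)$ with $s=r-1$.

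The inclusion thus holds near $E\times\PP^{r-1}$. Since $M\to X$ is proper, it holds everywhere after shrinking $X$. In particular the zero set of $\sigma$ is a compact subset of $E\times\PP^{r-1}$.

\smallskip
{\bf Step 2.} We show that $m_k(V)\leq\varepsilon(\sigma)$.

Since $\sE$ is globally generated, small general perturbations of any section are transverse to the zero section. In particular $\varepsilon(\sigma)\geq0$. So we may assume that the variety $P$ of Lemma \ref{lem:polar} passes through $x$.

By properness, every point of $P$ is the image of a zero of $\sum\lambda_i\,dg_i$ on $M$. By Step 1, the map
\[
\gamma=(g_1,\dots,g_{r-1})\colon P\longrightarrow\C^{r-1}
\]
vanishes only at $x$. It is therefore finite at $x$, of local degree
\[
e\bigl((g_1,\dots,g_{r-1});P\bigr)\geq e(\fa;P)=m_k(V).
\]

For small general $a\in\C^{r-1}$, the fibre $\gamma^{-1}(a)$ contains at least $m_k(V)$ distinct points near $x$. They lie in $X_V$, the morphism $\pi$ is an isomorphism over them, and $\gamma$ is \'etale at them. At each of these points $dg_1,\dots,dg_{r-1}$ are independent, so the relation $\sum\lambda_i\,dg_i=0$ determines $\lambda\in\PP^{r-1}$ uniquely. We obtain at least $m_k(V)$ isolated zeros of the section $\sigma-(0,a)$ near $E\times\PP^{r-1}$.

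An isolated zero of a holomorphic section has positive local degree. Hence a small transverse perturbation of $\sigma-(0,a)$ has a zero near each of them. This proves $\varepsilon(\sigma)\geq m_k(V)$.

\smallskip
{\bf Step 3.} Let $h$ be the hyperplane class of $\PP^{r-1}$. Then
\[
c(\sE)=\sum_{j}c_j(\sN)(1+h)^{n-j}.
\]
We apply Lemma \ref{lem:euler} and take the coefficient of $h^{r-1}=h^{n-k}$. This gives
\[
m_k(V)\leq\varepsilon(\sigma)\leq\sum_{j=0}^k\binom{n-j}{k-j}F\cdot L^{n-1-j}\cdot c_j(\sN).
\]
The term with $j=0$ is $\binom nk m_0(V)$, and the theorem follows.
\end{proof}

\section{The higher volumes and proof of the main theorem}

In this section, we prove Theorem \ref{intro:main} and give its first consequences.

\subsection{Finiteness and monotonicity}

\begin{defn}
For $1\leq k\leq n-1$, the \emph{$k$-th volume} of a germ is
\[
\Vol_k(X,x):=\sup_V\frac{\max\{\delta_k(V),0\}^n}{m_0(V)^{n-1}}\in[0,\infty],
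\]
where $V$ runs over all systems on $(X,x)$.
\end{defn}

Put $\Omega_X^n=\bigwedge^n\Omega_X$, and let $\fc\subset\sO_X$ be the image of the evaluation map
\[
\Omega^n_X\otimes\mathcal{H}om(\Omega_X^n,\sO_X)\longrightarrow\sO_X.
\]
It is the unit ideal on the smooth locus. So if the singularity is isolated, $\fc$ is $\m$-primary or the unit ideal.

\begin{thm}\label{thm:main}
Let $1\leq k\leq n-1$.
\begin{enumerate}
\item If $X\setminus\{x\}$ is smooth, then
\[
\Vol_k(X,x)\leq\binom n{k-1}^ne(\fc)^k<\infty.
\]
In particular, $\Vol_k$ vanishes at smooth points.
\item For every finite morphism of germs $f\colon(Y,y)\to(X,x)$,
\[
\Vol_k(Y,y)\geq\deg(f)\Vol_k(X,x).
\]
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $V$ be a system, and choose the model so that also $\fc\sO_W=\sO_W(-C)$. We have $\det\sN=\pi^*\Omega_X^n/\text{torsion}$. Hence every homomorphism $\Omega_X^n\to\sO_X$ induces a homomorphism $\det\sN\to\sO_W$, and the images of these generate $\sO_W(-C)$. Thus the line bundle $\sO_W(-C)\otimes(\det\sN)^{-1}$ is globally generated, as is $\det\sN$.

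By Pieri's rule, $c_1^j-c_j$ is a non-negative combination of Schur polynomials. Using (M3) twice and then (M2), we get for $1\leq j\leq k$
\begin{align*}
F\cdot L^{n-1-j}\cdot c_j(\sN)&\leq F\cdot L^{n-1-j}\cdot c_1(\sN)^j\\
&\leq F\cdot L^{n-1-j}\cdot(-C)^j\\
&\leq m_0(V)^{(n-j)/n}e(\fc)^{j/n}\\
&\leq m_0(V)^{(n-1)/n}e(\fc)^{k/n}.
\end{align*}
The last step holds because $m_0(V)\geq1$ and $e(\fc)$ is a non-negative integer. Since $\sum_{j=1}^k\binom{n-j}{k-j}=\binom n{k-1}$, Theorem \ref{thm:polar} gives
\[
\delta_k(V)\leq\binom n{k-1}m_0(V)^{(n-1)/n}e(\fc)^{k/n}.
\]
This proves (1).

(2) By Lemma \ref{lem:pullback}, replacing $V$ by $f^*V$ multiplies both $\delta_k$ and $m_0$ by $\deg(f)$. So it multiplies the ratio in the definition of $\Vol_k$ by $\deg(f)$.
\end{proof}

\begin{cor}\label{cor:endo}
If a normal isolated singularity $(X,x)$ has a finite endomorphism of degree greater than one, then $\Vol_k(X,x)=0$ and $m_k(X,x)\leq\binom nk\mult_xX$ for all $k$.
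\end{cor}

\begin{proof}
The number $\Vol_k(X,x)$ is finite and at least $2\Vol_k(X,x)$.
\end{proof}

\begin{cor}\label{cor:global}
Let $f\colon Y\to X$ be a finite surjective morphism of normal projective varieties, where $Y$ has isolated singularities. Then
\[
\deg(f)\sum_{x\in X}\Vol_k(X,x)\leq\sum_{y\in\operatorname{Sing}Y}\Vol_k(Y,y)<\infty.
\]
\end{cor}

\begin{proof}
The local degrees of $f$ at the points of a fibre add up to $\deg(f)$. Apply Theorem \ref{thm:main} at each point.
\end{proof}

\begin{eg}\label{eg:abelian}
Let $X$ be the affine cone over an abelian variety $E$ of dimension $n-1$, embedded by a large power $H$ of a symmetric ample line bundle. Multiplication by $2$ induces polarized endomorphisms of $E$ and of the projective cone. On the blow-up of the vertex, $\sN|_E$ is an extension of $H$ by $\Omega_E\otimes H$. So $c(\sN|_E)=(1+H)^n$, and $m_k(X,x)=\binom nk\mult_xX$ for every $k$.
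\end{eg}

\subsection{The first volume}

\begin{prop}\label{prop:vol1}
If $(X,x)$ is an isolated $\Q$-Gorenstein singularity, then $\Vol_1(X,x)$ equals the volume $\Vol(X,x)$ of \cite{BdFF}.
\end{prop}

\begin{proof}
Isolated singularities are algebraizable, so by \cite{OX} there is a log canonical model $\rho\colon Z\to X$. It is an isomorphism outside $x$. If $E_Z$ is its reduced exceptional divisor, then $(Z,E_Z)$ is log canonical and
\[
A_Z:=K_Z+E_Z-\rho^*K_X
\]
is $\rho$-ample. By the negativity lemma, $A_Z\leq0$ and $A_Z$ determines the nef envelope of the log discrepancy $b$-divisor. Hence $v:=\Vol(X,x)=-A_Z^n$; see also \cite{Zh}. If $X$ is log canonical, then $A_Z=0$. Otherwise, for large and divisible $l$, there is an $\m$-primary ideal $\fb$ with $\fb\sO_Z=\sO_Z(lA_Z)$.

Let $V$ be a system. Choose $W$ dominating $Z$, with $E=\Supp F$ a simple normal crossing divisor. Write
\[
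K_W+E=\pi^*K_X+A+B,
\]
where $A$ is supported on $E$ and $B$ is exceptional with no component in $E$.

Writing $g=tu$ as in Theorem \ref{thm:polar}, we see that $\sQ_V\subset\Omega_W(\log E)\otimes L$. Let $G\geq0$ be the divisor of the determinant of this inclusion. Then $c_1(\sQ_V)=K_W+E+nL-G$. Outside $E$ we have $\sQ_V\subset\pi^*\Omega_X$. Hence
\[
G=B+G_1+G_2,
\]
where $G_1$ is supported on $E$, and $G_2\geq0$ has no component in $E$. Moreover $G_2=0$ if $X_V=X\setminus\{x\}$.

Let $E_i$ be a component of $E$ with $L^{n-1}\cdot E_i>0$. The morphism from $E_i$ to projective space defined by $V$ is an immersion at a general point. At that point the forms $du+u\,dt/t$ span $\Omega_W(\log E)$, so $E_i\not\subset\Supp G$. It follows that $G_1\cdot F\cdot L^{n-2}=-G_1\cdot L^{n-1}=0$. Therefore
\begin{equation}\label{eq:delta1}
\delta_1(V)=(A-G_1-G_2)\cdot F\cdot L^{n-2}\leq-A\cdot L^{n-1},
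\end{equation}
with equality if $X_V=X\setminus\{x\}$.

Let $A'$ be the pullback of $A_Z$ to $W$. The coefficients of $A-A'$ are log discrepancies of $(Z,E_Z)$, so $A-A'$ is effective and exceptional over $Z$. By \eqref{eq:delta1} and (M2),
\[
\delta_1(V)\leq-A'\cdot L^{n-1}\leq v^{1/n}m_0(V)^{(n-1)/n}.
\]
Thus $\Vol_1(X,x)\leq v$.

For the converse we may assume $v>0$. Let $V$ be spanned by generators of $\fb$ and their products with generators of $\m$. Then $X_V=X\setminus\{x\}$ and $L=lA'$, so $(A-A')\cdot L^{n-1}=0$. We get $\delta_1(V)=l^{n-1}v$ and $m_0(V)=l^nv$. Hence $\Vol_1(X,x)\geq v$.
\end{proof}

\section{Complete intersection singularities}

In this section, we prove Theorem \ref{intro:icis}.

\begin{conv}
The germ $X=\{\varphi_1=\dots=\varphi_c=0\}\subset\C^{n+c}$ is an isolated complete intersection singularity at $x=0$. Here $c\geq1$, and $\varphi_i$ has order $d_i\geq2$. We write $s_k$ for the complete homogeneous symmetric polynomial of degree $k$.
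\end{conv}

The next proposition reflects the known relation between polar multiplicities and Buchsbaum--Rim multiplicities of the Jacobian module; see \cite{Ga}. We give a direct proof, since we also need the error term.

\begin{prop}\label{prop:lower}
For $1\leq k\leq n-1$,
\[
m_k(X,x)\geq s_k(d_1-1,\dots,d_c-1)\mult_xX.
\]
The inequality is strict for $k=n-1$ if $n\geq3$, $c=d_1=d_2=2$, and the quadratic parts of $\varphi_1$ and $\varphi_2$ have a common linear factor.
\end{prop}

\begin{proof}
Let $X'$ be the blow-up of $\m$, with $\m\sO_{X'}=\sO_{X'}(-F)$ and $L=-F$. The Jacobian matrix defines a map
\[
\sO_{X'}^{\oplus(n+c)}\longrightarrow\sB:=\bigoplus_{i=1}^cL^{\otimes(d_i-1)},
\]
which is surjective outside $F$. Let $\PP(\sB)$ be the bundle of one-dimensional quotients. The image of $\sO^{\oplus(n+c)}\to\sO_{\PP(\sB)}(1)$ is $J\cdot\sO(1)$, for an ideal $J$ cosupported over $x$. Let $T$ be the blow-up of $J$, and write $J\sO_T=\sO_T(-G)$. Let $\xi$ be the pullback of the class of $\sO(1)$, and put $\eta=\xi-G$. The classes $L$, $\xi$ and $\eta$ are globally generated.

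On a sufficiently high model $W$ dominating $X'$, there is an exact sequence of bundles
\[
0\to\sK\to\sO_W^{\oplus(n+c)}\to\sN\to0.
\]
Outside $F$, the forms $d\varphi_i$ are a basis of $\sK$. So the Jacobian map factors through an injection $\sK^\vee\to\sB$. Consequently, on a common modification of $T$ and $\PP(\sK^\vee)$, the class $\eta$ is the tautological class of $\PP(\sK^\vee)$. Since $c(\sN)=c(\sK)^{-1}$, the push-forward formula for projective bundles gives
\begin{align*}
F\cdot L^{n-1-k}\cdot\eta^{c-1+k}&=m_k(X,x),\\
F\cdot L^{n-1-k}\cdot\xi^{c-1+k}&=s_k(d_1-1,\dots,d_c-1)\mult_xX.
\end{align*}
As $F\cdot(\eta-\xi)=L\cdot G$, the first number minus the second is
\begin{equation}\label{eq:error}
\sum_{a+b=c+k-2}G\cdot L^{n-k}\cdot\xi^a\eta^b\geq0.
\end{equation}

Now assume the additional hypotheses, and let $\ell\ell_1$ and $\ell\ell_2$ be the quadratic parts. We have $\PP(\sB)=X'\times\PP^1$, and $\sO(1)$ is ample on its fibre over $x$. Hence $\xi+\eta$ is ample on $G$.

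The differentials of $\ell\ell_1$ and $\ell\ell_2$ are dependent along $\{\ell=0\}$. So the image of $G$ in the projectivized tangent cone of $X$ contains the intersection of that cone with $\{\ell=0\}$. This intersection has dimension at least $n-2\geq1$. It follows that $G\cdot L\cdot(\xi+\eta)^{n-1}>0$. Thus some term of \eqref{eq:error} is positive when $k=n-1$.
\end{proof}

\begin{thm}\label{thm:icis}
Suppose that $n\geq3$ and that $(c,\mult_xX)$ is neither $(1,2)$ nor $(2,4)$. Then $\Vol_{n-1}(X,x)>0$. Every finite morphism $f\colon(Y,y)\to(X,x)$ from a normal isolated singularity satisfies
\[
\deg(f)\leq\frac{\Vol_{n-1}(Y,y)}{\Vol_{n-1}(X,x)}<\infty.
\]
If $c\geq3$, or if some $d_i\geq3$, then $\Vol_{n-1}(X,x)\geq\mult_xX$.
\end{thm}

\begin{proof}
Let $V$ be the system of linear forms, and put $s=s_{n-1}(d_1-1,\dots,d_c-1)$. If some $d_i\geq3$, then $s\geq2^{n-1}\geq n+1$. If $c\geq3$, then $s\geq\binom{n+1}2\geq n+1$. In both cases Proposition \ref{prop:lower} gives $\delta_{n-1}(V)\geq\mult_xX$. Hence $\Vol_{n-1}(X,x)\geq\mult_xX$.

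The case $c=1$, $d_1=2$ is excluded, so it remains to treat $c=d_1=d_2=2$. If the two quadratic parts are proportional, we change the equations and return to the previous case. If they have no common factor, then $\mult_xX=4$, which is excluded. So they have a common linear factor. Here $s=n$, and the strict inequality in Proposition \ref{prop:lower} gives $\delta_{n-1}(V)>0$.

The bound on $\deg(f)$ follows from Theorem \ref{thm:main}.
\end{proof}

\begin{eg}\label{eg:cdv}
Let $X\subset\C^{n+1}$ be an isolated hypersurface singularity, and let $\mu^{(i)}$ be the Milnor number of its section by a general $i$-plane. Then $m_k(X,x)=\mu^{(k+1)}+\mu^{(k)}$ \cite{Te73,Ga}. So a double point has $\Vol_{n-1}>0$ whenever
\[
\mu^{(n)}+\mu^{(n-1)}>2n.
\]
For an isolated threefold singularity of type $cA_l$, the left-hand side is $l+1$. For types $cD_l$ and $cE_l$ it is $l+2$. Hence $\Vol_2>0$ for $cA_l$ with $l\geq6$, for $cD_l$ with $l\geq5$, and for all $cE_l$. These singularities are terminal, so $\Vol_1=0$ for all of them.
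\end{eg}

\section{Singularities of varieties admitting an int-amplified endomorphism}

In this section, we prove Theorem \ref{intro:int}. The singularities may be non-isolated, so Theorem \ref{thm:main}(1) is not available. We instead sum Theorem \ref{thm:polar} over a fibre and estimate the result globally. The argument does not require the source to be $X$.

\begin{thm}\label{thm:deep}
Let $X$ and $Y$ be normal projective varieties of dimension $n\geq2$, with ample Cartier divisors $H$ and $A$ respectively. Suppose that there are finite surjective morphisms $f_s\colon Y\to X$ and numbers $q_s\to\infty$ such that $f_s^*H-q_sA$ is nef. Then $\Vol_k(X,x)=0$ for all $x\in X$ and $1\leq k\leq n-1$.
\end{thm}

\begin{proof}
Let $V$ be a system on $(X,x)$. Its ideal has finite colength, so it defines an algebraic ideal sheaf $\fa$ on $X$. Replace $H$ and $A$ by multiples, rescaling $q_s$, so that $\fa\otimes\sO_X(H)$ and $\Omega_Y\otimes\sO_Y(A)$ are globally generated. Put $H_s=f_s^*H$.

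On the Nash blow-up of $Y$, the bundle $\sN\otimes A$ is globally generated. So the push-forward of its $j$-th Chern class to $Y$ is represented by an effective cycle $\Gamma_j$ of codimension $j$. This cycle does not depend on $s$.

Take a resolution $W\to Y$ dominating the Nash blow-up, such that the pullback of $\fa$ by $f_s$ generates an invertible ideal $\sO_W(-F)$. Then $H_s-F$ is globally generated, and both $H_s$ and $A$ are trivial along $F$. Apply Theorem \ref{thm:polar} to $f_s^*V$ at each point of $f_s^{-1}(x)$, and add the results. By Lemma \ref{lem:pullback},
\begin{equation}\label{eq:sum}
\deg(f_s)\,\delta_k(V)\leq\sum_{j=1}^k\binom{n-j}{k-j}F\cdot(H_s-F)^{n-1-j}\cdot c_j(\sN\otimes A).
\end{equation}
Since $H_s\cdot F\equiv0$, we have
\[
F\cdot(H_s-F)^{n-1-j}\equiv H_s^{n-j}-(H_s-F)^{n-j}.
\]
By (M3), the $j$-th intersection number in \eqref{eq:sum} is therefore at most $H_s^{n-j}\cdot\Gamma_j$.

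Each component of $\Gamma_j$ is a component of a proper intersection of $j$ divisors in some multiple of $A$. Hence there is a constant $C$, independent of $s$, such that
\[
H_s^{n-j}\cdot\Gamma_j\leq C\,H_s^{n-j}\cdot A^j\leq Cq_s^{-j}H_s^n=Cq_s^{-j}\deg(f_s)H^n.
\]
Divide \eqref{eq:sum} by $\deg(f_s)$ and let $s\to\infty$. We obtain $\delta_k(V)\leq0$. Since $V$ was arbitrary, $\Vol_k(X,x)=0$.
\end{proof}

Recall that a surjective endomorphism $f$ of a projective variety is \emph{int-amplified} if $f^*H-H$ is ample for some ample Cartier divisor $H$.

\begin{cor}\label{cor:int}
Let $X$ be a normal projective variety of dimension $n\geq2$ admitting an int-amplified endomorphism $f$. Then $\Vol_k(X,x)=0$ and $m_k(X,x)\leq\binom nk\mult_xX$ for all $x\in X$ and $1\leq k\leq n-1$.
\end{cor}

\begin{proof}
The morphism $f$ is finite, and $f^*H-qH$ is ample for some $q>1$. Then $(f^s)^*H-q^sH$ is nef for all $s$. Apply Theorem \ref{thm:deep} with $Y=X$, $A=H$ and $f_s=f^s$.
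\end{proof}

\begin{thebibliography}{BdFF}

\bibitem[ARV]{ARV} E.~Amerik, M.~Rovinsky and A.~Van de Ven, \emph{A boundedness theorem for morphisms between threefolds}, Ann. Inst. Fourier \textbf{49} (1999).

\bibitem[Be]{Be} A.~Beauville, \emph{Endomorphisms of hypersurfaces and other manifolds}, Internat. Math. Res. Notices (2001).

\bibitem[BdFF]{BdFF} S.~Boucksom, T.~de Fernex and C.~Favre, \emph{The volume of an isolated singularity}, Duke Math. J. \textbf{161} (2012).

\bibitem[BH]{BH} A.~Broustet and A.~H\"oring, \emph{Singularities of varieties admitting an endomorphism}, Math. Ann. \textbf{360} (2014).

\bibitem[DB]{DB} \emph{Endomorphisms and higher Du Bois singularities}, arXiv:2612.29848.

\bibitem[Fulg]{Fulg} M.~Fulger, \emph{Local volumes of Cartier divisors over normal algebraic varieties}, Ann. Inst. Fourier \textbf{63} (2013).

\bibitem[Fu]{Fu} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

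\bibitem[Ga]{Ga} T.~Gaffney, \emph{Multiplicities and equisingularity of ICIS germs}, Invent. Math. \textbf{123} (1996).

\bibitem[KT]{KT} T.~Kawakami and B.~Totaro, \emph{Endomorphisms of varieties and Bott vanishing}, J. Algebraic Geom. \textbf{34} (2025).

\bibitem[LT]{LT} L\^e D.~T. and B.~Teissier, \emph{Vari\'et\'es polaires locales et classes de Chern des vari\'et\'es singuli\`eres}, Ann. of Math. \textbf{114} (1981).

\bibitem[LX]{LX} B.~Lehmann and J.~Xiao, \emph{Convexity and Zariski decomposition structure}, Geom. Funct. Anal. \textbf{26} (2016).

\bibitem[OX]{OX} Y.~Odaka and C.~Xu, \emph{Log-canonical models of singular pairs and its applications}, Math. Res. Lett. \textbf{19} (2012).

\bibitem[Ra]{Ra} C.~P.~Ramanujam, \emph{On a geometric interpretation of multiplicity}, Invent. Math. \textbf{22} (1973).

\bibitem[RS]{RS} D.~Rees and R.~Y.~Sharp, \emph{On a theorem of B.~Teissier on multiplicities of ideals in local rings}, J. London Math. Soc. \textbf{18} (1978).

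\bibitem[Te73]{Te73} B.~Teissier, \emph{Cycles \'evanescents, sections planes et conditions de Whitney}, Ast\'erisque \textbf{7--8} (1973).

\bibitem[Te77]{Te77} B.~Teissier, \emph{The hunting of invariants in the geometry of discriminants}, in Real and complex singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977.

\bibitem[Wa]{Wa} J.~Wahl, \emph{A characteristic number for links of surface singularities}, J. Amer. Math. Soc. \textbf{3} (1990).

\bibitem[Yo18]{Yo18} S.~Yoshikawa, \emph{Singularities of non-$\Q$-Gorenstein varieties admitting a polarized endomorphism}, arXiv preprint, 2018.

\bibitem[Yo26]{Yo26} S.~Yoshikawa, \emph{Construction of log Calabi--Yau boundaries from int-amplified endomorphisms}, arXiv:2610.09437.

\bibitem[Zh]{Zh} Y.~Zhang, \emph{On the volume of isolated singularities}, Compos. Math. \textbf{150} (2014).

\end{thebibliography}

\end{document}
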